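# Density correlations complete Leggett's bound for strongly interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leggett's bound estimates the superfluid fraction from the mean density. For strongly interacting bosons it was recently found to be numerically accurate across the 2D–1D crossover, but to have the wrong exponent at weak tunnelling and to miss the pinning Mott transition. We show that equal-time density correlations remove these zero-temperature failures. Leggett's bound is the start of a decreasing sequence of bounds built from $k$-body phases. For continuum bosons in a periodic potential, in up to three dimensions and with a finite-range repulsion of any strength, we prove that this sequence converges to the thermodynamic superfluid fraction whenever the system is in a single phase. The infinite-volume limit is taken before $k\to\infty$. Without the single-phase hypothesis, the limit lies between the finite-size and thermodynamic superfluid fractions, so it vanishes in insulators. In one dimension we also give a closed formula, and prove that the bounds decay as $e^{-c\sqrt k}$ in a gapped phase.

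---

Superfluidity is a response to a twist of the phase, whereas the most direct observable of a quantum gas is the position of its atoms. Leggett connected the two [1,2]. If $n(y)$ is the density averaged over the directions transverse to the flow and $n$ is its mean, the superfluid fraction along $y$ is at most

$$f_\uparrow=\Big[\int_0^1\frac{n}{n(y)}\,dy\Big]^{-1},\tag{1}$$

with the period of the density as the unit of length. Experiments [3,4] and mean-field studies [5] show that $f_\uparrow$ is often an excellent estimator at weak coupling.

Pizzino, Pan, Giamarchi and Yao tested it at strong coupling by quantum Monte Carlo [6]. For a 2D gas sliced into tubes by an optical lattice, $f_\uparrow$ stays close to the transverse superfluid fraction over the range of depths simulated. However, it scales with the tunnelling $t_y$ with exponent $1.00\pm0.03$, while the winding number gives $1.33\pm0.07$. It also equals $0.827$ in a pinned 1D Mott insulator, and it ignores the thermal loss of superfluidity along the tubes.

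Equation (1) and its refinements [7,8] use a one-body trial phase. Saslow, Galli and Reatto formulated the two-body extension [9]. Saslow later conjectured that phases of increasing order drive the bound to zero in a disconnected, that is insulating, state [10]. For $N$ particles an $N$-body phase is exact. The question is whether an order *independent of the system size* can reach any prescribed accuracy. To our knowledge it has remained open, for superfluids as well as insulators.

In this work we answer it at zero temperature. The hierarchy converges to the superfluid fraction in any single phase, with no assumption of weak coupling, weak modulation or condensation. We then apply the result to the dimensional crossover and to the two special cases of Ref. [6]. The proofs are in the Supplemental Material.

***Model and variational approach.—*** We set $\hbar^2/2m=1$. On a torus of integer side $L$ in dimension $d\le3$, consider

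$$H=\sum_j\big[-\nabla_j^2+V(\mathbf r_j)-\mu\big]+\sum_{i<j}U(\mathbf r_i-\mathbf r_j).\tag{2}$$

The potential $V$ is Lipschitz and $\mathbb Z^d$-periodic. The interaction $U\ge0$ is even, Lipschitz and of finite range, with $U(0)>0$. The geometry of Ref. [6] is $d=2$, $V=V_y\cos^2\pi y$.

Let $\Omega_L$ be the lowest energy over all particle numbers, and $\Psi_L>0$ a corresponding $N$-particle ground state. A *snapshot* $X=\{\mathbf r_j\}$ is a sample of $\Psi_L^2$. Limits $L\to\infty$ are taken along any sequence on which the local snapshot statistics converge. Such sequences exist (Sec. S2), and we assume $n=\lim N/L^d>0$.

A twist $\nabla_j\to\nabla_j+i\varphi\,\mathbf e$ along a unit lattice vector $\mathbf e$ costs the energy $Nf_s(L)\varphi^2$ to leading order, with

$$f_s(L)=\min_\theta\frac1N\Big\langle\sum_j|\mathbf e+\nabla_j\theta|^2\Big\rangle .\tag{3}$$

The minimum runs over all periodic symmetric functions $\theta(X)$. Following Refs. [9,10], we restrict it to *$k$-body phases*

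$$\theta(X)=\sum_{m=1}^k\ \sum_{j_1<\dots<j_m}u_m(\mathbf r_{j_1},\dots,\mathbf r_{j_m}).\tag{4}$$

Each $u_m$ is $C^1$, symmetric, of finite range, independent of $L$, and invariant under a common lattice translation of its arguments. We define

$$f_k=\inf_{\theta\ k\text{-body}}\ \lim_{L\to\infty}\frac1N\Big\langle\sum_j|\mathbf e+\nabla_j\theta|^2\Big\rangle,\qquad f_\infty=\lim_{k\to\infty}f_k.\tag{5}$$

Then $f_\uparrow\ge f_1\ge f_2\ge\dots$, and $f_k$ depends only on the equal-time density correlations of order at most $2k-1$.

There are two ways to define the superfluid fraction of the infinite system. Let $\Omega_L(h)$ be the ground-state energy with an imaginary twist, $\nabla_j\to\nabla_j+h\,\mathbf e$. It generates the statistics of the winding number $\mathcal W$:

$$\Omega_L-\Omega_L(h)=\lim_{\beta\to\infty}\beta^{-1}\ln\langle e^{hL\mathcal W}\rangle_\beta .$$

Expanding in $h$ at fixed $L$ gives the Pollock–Ceperley formula [11]. Taking $L\to\infty$ first gives the thermodynamic response, known for vortex lines as the inverse tilt modulus [12,13]. We therefore set

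$$f_s^{\rm fs}=\limsup_{L\to\infty}f_s(L),\qquad f_s^{\rm th}=\lim_{h\to0}\limsup_{L\to\infty}\frac{\Omega_L-\Omega_L(h)}{n\,h^2L^d}.\tag{6}$$

We say that the system is in a *single phase* if all lattice-translation-invariant states of energy $\Omega_L+o(L^d)$ have the same local snapshot statistics as $L\to\infty$. This is the usual absence of phase coexistence.

***Convergence of the bound beyond mean field.—*** Our main result is the following.

**Theorem 1.** *For every $V$, $U$ and $\mu$ as above,*

$$f_s^{\rm fs}\le f_\infty\le f_s^{\rm th}.\tag{7}$$

*If the system is in a single phase, then $f_\infty=f_s^{\rm th}$.*

Thus $f_k$ decreases to the exact superfluid fraction in a single phase, and also whenever the two definitions in Eq. (6) agree. In an insulator, $f_s^{\rm th}=0$, we obtain $f_k\to0$ with no further hypothesis. This proves Saslow's conjecture for these systems, with that definition of an insulator. Some hypothesis is to be expected for equality, since at coexistence the field $h$ selects the stiffest phase.

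The difficult inequality is $f_\infty\le f_s^{\rm th}$. It says that a flow which no local phase can remove is a true superflow. To prove it, we fold a large window of the gas onto a torus and add a small density of uniformly distributed particles. These carry away the current mismatch at the seam. The folded state has almost the ground-state energy density and a stiffness of almost $f_\infty$, so it is a trial state for $\Omega_L(h)$.

Equation (5) is analogous to the Varadhan–Spohn formula for the diffusivity of a classical gas [14]. Formulas of this kind have been compared with finite-volume problems in random media [15] and in particle systems with a Poisson equilibrium measure [16]. Here the measure $\Psi_L^2$ is unknown, and we assume neither a spectral gap nor decay of correlations. The fact that $\Psi_L$ minimizes the energy takes their place.

***Consequence for large $V_y$.—*** Theorem 1 applies at every depth of the 2D–1D crossover. In a single phase it gives $f_k\downarrow f_s^{\rm th}$ for the transverse flow, so $f_\infty$ has the same dependence on $t_y$ as the superfluid fraction, including exponent and prefactor. The self-consistent harmonic approximation predicts the exponent $4K/(4K-1)$, with $K$ the Luttinger parameter [6]. We do not prove this value. What follows from Theorem 1 is that the mismatch of exponents comes from stopping at $k=1$, and that no phase-sensitive or dynamical measurement is needed to correct it. The order required for a given relative accuracy may grow as $t_y\to0$.

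***The two special cases.—*** Consider first the pinning transition. In one dimension a single collective coordinate suffices. Take a window of $\ell$ lattice periods containing $M$ particles, and define its polarization

$$\zeta=\frac1\ell\sum_{0\le x_j<\ell}x_j \pmod 1 .$$

This variable is continuous when a particle enters or leaves the window. Let $\mathcal P(\zeta)$ be its probability density when each snapshot is given the weight $M/\langle M\rangle$. Then, for any interaction,

$$f_s(L)\le\Big[\int_0^1\frac{d\zeta}{\mathcal P(\zeta)}\Big]^{-1}.\tag{8}$$

For $\ell=1$ and exactly one particle per cell, this is Eq. (1). In an insulator the polarization is localized [17,18], so $\mathcal P$ has a deep minimum even if the density is almost flat. Polarization fluctuations have been used before to bound the Drude weight [19]. Equation (8) uses their full distribution in a finite window, and a smooth version of it gives a rate for the hierarchy.

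**Theorem 2.** *Let $d=1$, with $U$ as above or $U=g\,\delta(x)$, $0<g\le\infty$. Suppose that the $N$-particle excitation gap above $\Psi_L$ is at least $\Delta>0$ for all large $L$. Then $f_k\le Ce^{-c\sqrt k}$, with $C,c>0$ independent of $k$.*

The hypothesis holds for the Tonks–Girardeau gas in $V_x\cos^2\pi x$ with $\mu$ in the first band gap, for every $V_x\neq0$ (Sec. S4). At the finite coupling of Ref. [6], the theorem applies wherever the Mott lobe observed there is gapped. The value $0.827$ is then the start of a sequence that tends to zero faster than any power of $k$.

The thermal case is different. Along the tubes the system is translation invariant, so $\langle\sum_j\mathbf e\cdot\nabla_j\theta\rangle=0$ and every $f_k$ equals one, at any temperature. No trial phase of the form (4) can detect the thermal depletion, and the restriction of Theorem 1 to ground states is essential.

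***Conclusion and experimental observability.—*** Leggett's bound can be improved systematically, and in a single phase the equal-time density correlations determine the ground-state superfluid fraction exactly.

For a chosen set of kernels $u_m$, Eq. (5) is a linear least-squares problem whose only input is a set of snapshots. Once $\theta$ is fitted, its cost on independent snapshots is an unbiased estimate of a rigorous upper bound. Equation (8) needs only a histogram. As for Eq. (1), the images must resolve positions within the unit cell.

Theorem 1 gives no rate of convergence and does not cover hard cores or zero-range interactions. We have not verified the single-phase hypothesis for specific parameters, nor proved that the two definitions in Eq. (6) always agree. It would be useful to determine numerically how large $k$ must be in the crossover regime.

---

# Supplemental Material

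We write $N_\Lambda$ for the number of particles in a set $\Lambda$, and $N_z$ for the number in the cell $z+[0,1)^d$. The potential part of $H$, including $-\mu N$, is $W$. We take $0<h\le1$.

## S1. Variational principle for the twist

For an $N$-particle probability density $P$, define

$$\mathcal E(P)=\int|\nabla\sqrt P|^2+\int WP,\qquad D(P)=\inf_\theta\int P\sum_j|\mathbf e+\nabla_j\theta|^2\le N .$$

If $N$ is random, $\mathcal E$ is summed over the sectors. Since $U\ge U(0)/2$ for pairs in a small enough cell,

$$W-h^2N\ge c\sum_zN_z^2-CL^d.\tag{S1}$$

The following argument is due to Holland [20]. In the $N$-particle sector, the twisted Hamiltonian has a simple principal eigenvalue $E_N(h)$. Its right and left eigenfunctions are positive, symmetric and $C^2$. Write them as $\Phi e^{\pm h\theta^h}$ with $\int\Phi^2=1$, and set $\mathbf A_j=h(\mathbf e+\nabla_j\theta^h)$. The two eigenvalue equations become $[-(\nabla\pm\mathbf A)^2+W]\Phi=E_N(h)\Phi$. Their sum and difference give

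$$(H-|\mathbf A|^2)\Phi=E_N(h)\Phi,\qquad\nabla\cdot(\Phi^2\mathbf A)=0 .$$

Since $\Phi>0$, it is the ground state of $H-|\mathbf A|^2$. Therefore

$$h^2\sum_j|\mathbf e+\nabla_j\theta^h|^2\le H-E_N(h)\tag{S2}$$

as quadratic forms, also on nonsymmetric functions. The divergence equation says that $\theta^h$ attains $D(\Phi^2)$. Hence

$$E_N(h)=\min_P\,[\mathcal E(P)-h^2D(P)],\tag{S3}$$

with minimizer $\Phi^2$.

By (S1), $\Omega_L(h)=\min_NE_N(h)$ exists and lies in $[-CL^d,0]$. By (S3), $[\Omega_L-\Omega_L(h)]/h^2$ is nondecreasing in $h$, so the limit in Eq. (6) exists. Also, $[E_N(0)-E_N(h)]/h^2$ lies between $D(\Psi_L^2)$ and $D(\Phi^2)$. Letting $h\to0$ and continuing analytically to $h=i\varphi$ gives Eq. (3). In particular, $f_s^{\rm fs}\le f_k$ for every $k$.

## S2. Particle-number bounds and the infinite system

We first prove a ground-state bound of Ruelle type [21].

**Lemma 1.** *For every cube $\Lambda$ of side at least one in the torus, and uniformly in $L$,*

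$$\langle N_\Lambda(N_\Lambda-1)\cdots(N_\Lambda-m+1)\rangle\le(C|\Lambda|)^m.$$

*Hence $\langle a^{N_\Lambda}\rangle\le e^{Ca|\Lambda|}$ for $a\ge1$. This also holds for the contact interaction of Theorem 2.*

*Proof.* Let $\gamma(\mathbf r)=e^{-{\rm dist}(\mathbf r,\Lambda)}$ and $f=\prod_{j\le m}\gamma(\mathbf r_j)$. The eigenvalue equation gives

$$\langle f\Psi_L|H-\Omega_L|f\Psi_L\rangle=\int|\nabla f|^2\Psi_L^2\le m\|f\Psi_L\|^2 .$$

Put $H_j=-\nabla_j^2+\frac12\sum_{i\ne j}U(\mathbf r_i-\mathbf r_j)$. The Hamiltonian of the last $N-m$ particles is at least $\Omega_L$, and $U\ge0$. So $H-\Omega_L\ge\sum_{j\le m}[H_j+V(\mathbf r_j)-\mu]$. By symmetry,

$$\langle f\Psi_L|H_1|f\Psi_L\rangle\le\lambda\|f\Psi_L\|^2,\qquad\lambda=1+\|V-\mu\|_\infty .$$

Divide the torus into small cells of side $b$. Call particle 1 *crowded* if its small cell holds more than $m_0$ particles. We can choose $b$ and $m_0$ so that $H_1\ge2\lambda\,\mathbf 1_{\rm crowded}$. For bounded $U$ this holds pointwise, once $b$ is small and $m_0U(0)/4\ge2\lambda$. For contact interactions take $m_0=1$ and $b$ small, and use, on a cell containing another particle at $x_0$,

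$$\int|\phi'|^2+\frac g2|\phi(x_0)|^2\ge\min\Big(\frac1{2b^2},\frac g{4b}\Big)\int|\phi|^2 .$$

Thus uncrowded configurations carry at least half of $\|f\Psi_L\|^2$. Let $a_m$ be the mean of $\sum\prod_i\gamma^2(\mathbf r_{j_i})$, summed over ordered $m$-tuples of distinct particles. Each small cell contains at most $m_0$ uncrowded particles, so

$$a_m\le2m_0\Big(\sum_{\rm cells}\max\gamma^2\Big)a_{m-1}\le C|\Lambda|\,a_{m-1}.$$

Since $a_0=1$ and $\gamma=1$ on $\Lambda$, the lemma follows. ∎

By Lemma 1, along a subsequence the snapshots converge in law to a $\mathbb Z^d$-stationary random configuration $X$ in $\mathbb R^d$. Averages of continuous local functions growing at most exponentially in the particle number converge too. From now on, $\langle\cdot\rangle$ refers to this limit unless stated otherwise.

Consider velocity fields $\mathbf v_j=\mathbf v(\mathbf r_j,X)$ that are covariant under lattice translations, with scalar product

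$$(\mathbf v,\mathbf v')=\Big\langle\sum_{\mathbf r_j\in[0,1)^d}\mathbf v_j\cdot\mathbf v_j'\Big\rangle .$$

By stationarity, the indicator of the cell may be replaced by any compactly supported function whose lattice translates sum to one. Choosing it continuous shows that $nf_k=\inf\|\mathbf e+\nabla\theta\|^2$ over $k$-body phases.

A *window function* is a symmetric $C^1$ function $F(X)$ that is unchanged by deleting particles outside a cube $\Lambda$, and satisfies $|\nabla_jF|\le C_F2^{N_\Lambda}$. It defines a phase $\Theta_F=\sum_{z\in\mathbb Z^d}F(X-z)$, whose gradient is a finite sum.

**Lemma 2.** *For each $k$ there is a $k$-body phase $\theta_k$ with $\|\nabla\Theta_F-\nabla\theta_k\|^2\le C_F^2\,2^{-k}e^{C|\Lambda|}$.*

*Proof.* By inclusion–exclusion, $F(X)=\sum_{S\subset X}u(S)$ with $u(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F(S')$. This kernel is $C^1$, vanishes unless $S\subset\Lambda$, and obeys $|\nabla_ju|\le C_F3^{|S|}$. Keeping $1\le|S|\le k$ and summing over translates defines $\theta_k$. The omitted terms contribute at most $C_F4^{N_\Lambda}\mathbf 1_{N_\Lambda>k}$ to $\nabla_jF$. By Cauchy–Schwarz over the translates, the squared error is at most

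$$CC_F^2|\Lambda|\,\langle N_\Lambda16^{N_\Lambda}\mathbf 1_{N_\Lambda>k}\rangle\le CC_F^2|\Lambda|\,2^{-k}\langle64^{N_\Lambda}\rangle .$$

Now apply Lemma 1. ∎

Let $\mathbf v$ be the projection of $\mathbf e$ orthogonal to the gradients of all $k$-body phases, for all $k$. Then

$$\|\mathbf v\|^2=(\mathbf v,\mathbf e)=nf_\infty.\tag{S4}$$

By Lemma 2 and stationarity, every window function satisfies

$$\Big\langle\sum_j\mathbf v_j\cdot\nabla_jF\Big\rangle=(\mathbf v,\nabla\Theta_F)=0.\tag{S5}$$

## S3. Proof of Theorem 1

The left inequality in Eq. (7) was proved in Sec. S1. For the right one, fix $h$, a number $0<\delta\le1/4$, and a large integer $\ell$. Constants $C$ may depend on $h$ and $\delta$, but not on $\ell$ or $L$. The constant $C_0$ depends on none of these four parameters.

### Folding a window onto a torus

Choose $\chi\ge0$ supported in $[-\delta,1+\delta]^d$, with $\sqrt\chi$ smooth and $\sum_{z\in\mathbb Z^d}\chi(\mathbf s+z)=1$. Set $p(\mathbf r)=(1-\delta)\chi(\mathbf r/\ell)$, so that

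$$\sum_{z\in\mathbb Z^d}p(\mathbf r+z)=(1-\delta)\ell^d.\tag{S6}$$

Let $\kappa$ be an even probability density supported in the ball of radius $\delta$, with $\sqrt\kappa$ smooth. From $X$ we build a random configuration $Y$ on the torus of side $\ell$:

1. Keep each particle independently with probability $p(\mathbf r_j)$. Let $\xi_j\in\{0,1\}$ record the outcome, and let $S$ be the kept set.
2. Displace each kept particle by an independent vector of density $\kappa$, and reduce its position modulo $\ell$.
3. Add $G$ independent uniform points. Here $G$ is itself uniform in $\{G_0,\dots,2G_0-1\}$, with $G_0=\lceil\delta\ell^d\rceil$.

Let $\theta$ be the phase $\theta^h$ of Sec. S1 on this torus, normalized to zero Lebesgue mean in each sector. Define

$$F(X)=\langle\theta(Y)\,|\,X\rangle,\qquad Q=\Big\langle\sum_{i\in Y}|\mathbf e+\nabla_i\theta(Y)|^2\Big\rangle .$$

With $\Lambda=[-\ell,2\ell)^d$, put

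$$Z=1+\ell^{-d}\sum_{z\in\Lambda}N_z^2,\qquad\Upsilon=\ell^{-d}\sum_{\mathbf r_j\in\Lambda}|\mathbf v_j|^2 .$$

All moments of $Z$ are bounded uniformly in $\ell$, by Lemma 1 and Jensen's inequality. Also $\langle\Upsilon\rangle\le3^dn$.

### Bounds on the phase at fixed $X$

Consider independent particles on the torus, with densities $\rho_i$ satisfying $\int|\nabla\sqrt{\rho_i}|^2\le C$, and total density $\rho=\sum_i\rho_i$. Their energy is at most $C\int\rho+\frac12\|U\|_1\int\rho^2$.

Take these particles to be the displaced points of any $S\subset X\cap\Lambda$, together with $m\le2G_0$ uniform points. Then $\int\rho^2\le C\ell^dZ$. Equation (S2) and $E_N(h)\ge-C\ell^d$ give

$$\Big\langle\sum_i|\nabla_i\theta|^2\Big\rangle_{S,m}\le C\ell^dZ.\tag{S7}$$

This remains true if the points of $S$ receive further independent, identically distributed displacements. Indeed, convolution increases neither the kinetic energy nor $\int\rho^2$.

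Let $A(S,m)=\langle\theta\rangle_{S,m}$. Displace each point of $S$ further by $\tau\ell\boldsymbol\eta_j$, with $\boldsymbol\eta_j$ uniform in $[0,1]^d$. At $\tau=1$ all points are uniform and the mean of $\theta$ vanishes. Integrating the derivative in $\tau$, and using (S7) and $|S|\le\ell^dZ$, gives

$$|A(S,m)|\le\ell\,(d|S|)^{1/2}(C\ell^dZ)^{1/2}\le C\ell^{d+1}Z.\tag{S8}$$

Equations (S7) and (S8) show that $F$ is a window function.

Let $a_{S,m}(\mathbf r)$ be the mean of $\theta$ when one more point is placed at $\mathbf r$, and define

$$\psi_S(\mathbf r)=\frac1{G_0}\sum_{m=G_0}^{2G_0-1}\big[a_{S,m}(\mathbf r)-A(S,m)\big].$$

Adding a particle at $\mathbf r$ to the kept set changes the mean of $\theta(Y)$ by $(\kappa*\psi_S)(\mathbf r)$.

The $m+1\ge\delta\ell^d$ uniform points contribute equally to (S7), applied with $m+1$ in place of $m$. Jensen's inequality therefore gives $\ell^{-d}\int|\nabla\psi_S|^2\le CZ$. The spatial mean of $\psi_S$ telescopes to $[A(S,2G_0)-A(S,G_0)]/G_0$, which is at most $C\ell Z$ in modulus by (S8). Hence the function $\phi_S(\mathbf s)=\psi_S(\ell\mathbf s)/\ell$ on the unit torus satisfies

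$$\|\phi_S\|_{H^1}\le CZ.\tag{S9}$$

### Energy of the folded state

In this step only, let $X$ be a snapshot of $\Psi_L$ with $L>4\ell$.

*Kinetic energy.* The joint density of the positions and the kept labels is $\Psi_L^2\prod_{j\in S}p(\mathbf r_j)\prod_{j\notin S}[1-p(\mathbf r_j)]$. The functional $\int|\nabla\sqrt P|^2$ is convex and homogeneous of degree one. It cannot increase when we integrate out deleted particles, convolve, fold, symmetrize or sum over $S$. The uniform points add nothing. The kinetic energy of $Y$ is therefore at most

$$\sum_j\int\big|\nabla_j\big(\sqrt{p(\mathbf r_j)}\,\Psi_L\big)\big|^2 .$$

By (S6) and $|\nabla\sqrt p|\le C/\ell$, this equals $(1-\delta)\ell^d$ times the kinetic energy per volume of $\Psi_L$, up to $C\ell^{d-1}$. That kinetic energy per volume is bounded, because $\Omega_L\le0$ and the density is bounded.

*Potential energy.* Before displacement and folding, the kept particles have at most $(1-\delta)\ell^d$ times the potential energy per volume of $\Psi_L$. This follows from (S6), $U\ge0$ and $p(\mathbf r_i)p(\mathbf r_j)\le p(\mathbf r_i)$. There are three corrections:

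- The displacements cost $O(\delta\ell^d)$, since $V$ and $U$ are Lipschitz and $U$ has finite range.
- Folding creates new interacting pairs only in $O(\delta\ell^d+\ell^{d-1})$ pairs of cells near the faces of the window.
- The uniform points cost $O(G_0)$.

The implied constants are independent of $\delta$, since they involve only $V$, $U$, $\mu$ and $\langle N_zN_{z'}\rangle$, which Lemma 1 bounds. Altogether,

$$\mathcal E(\text{law of }Y)\le\ell^d\big(\Omega_L/L^d+C_0\delta\big)+C\ell^{d-1}.$$

Apply (S2) in each sector of $Y$, and let $L\to\infty$. The average defining $Q$ converges, because its conditional value given $X$ is continuous, local and bounded by $C\ell^dZ$. With $\omega=\liminf_L\Omega_L/L^d$, we obtain

$$h^2Q\le\ell^d(\omega+C_0\delta)-\Omega_\ell(h)+C\ell^{d-1}.\tag{S10}$$

### The flux through the window

Moving a particle changes both its position in $Y$ and its probability of being kept. Hence

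$$\nabla_jF=\big\langle\xi_j\nabla_j\theta(Y)+w_j\nabla p(\mathbf r_j)\,(\kappa*\psi_S)(\mathbf r_j)\,\big|\,X\big\rangle,\qquad w_j=\frac{1-\xi_j}{1-p(\mathbf r_j)}.$$

Given $X$, the $w_j$ are independent, have mean one, and lie in $[0,1/\delta]$. Define

$$B=\Big\langle\sum_jw_j\,\mathbf v_j\cdot\nabla p(\mathbf r_j)\,(\kappa*\psi_S)(\mathbf r_j)\Big\rangle .$$

Equations (S4)–(S6) give

$$(1-\delta)\ell^dnf_\infty=\Big\langle\sum_j\xi_j\mathbf v_j\cdot\mathbf e\Big\rangle=\Big\langle\sum_j\xi_j\mathbf v_j\cdot\big(\mathbf e+\nabla_j\theta(Y)\big)\Big\rangle+B .$$

Use $\mathbf a\cdot\mathbf b\le(|\mathbf a|^2+|\mathbf b|^2)/2$ and $\langle\sum_j\xi_j|\mathbf v_j|^2\rangle=(1-\delta)\ell^dnf_\infty$. This yields

$$(1-\delta)\ell^dnf_\infty\le Q+2|B|.\tag{S11}$$

### The seam term is negligible

We show that $B=o(\ell^d)$. With $\kappa$ periodized modulo $\ell$, rescaling gives

$$B=(1-\delta)\ell^d\Big\langle\int_{[0,1)^d}\phi_S\,\sigma\,d\mathbf s\Big\rangle,\qquad\sigma(\mathbf s)=\sum_jw_j\,\mathbf v_j\cdot(\nabla\chi)(\mathbf r_j/\ell)\,\kappa(\mathbf r_j-\ell\mathbf s).$$

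Pointwise, $|\sigma|\le C(\sum|\mathbf v_j|^2\kappa)^{1/2}(\sum\kappa)^{1/2}$, with both sums over particles in $\Lambda$. The first factor has $L^2$ norm $\Upsilon^{1/2}$, and the second has $L^4$ norm at most $CZ^{1/4}$. By Hölder's inequality,

$$\|\sigma\|_{4/3}\le C\Upsilon^{1/2}Z^{1/4}.\tag{S12}$$

Split $\phi_S$ into Fourier modes $\mathbf q\in2\pi\mathbb Z^d$ with $|\mathbf q|\le q_0$ and a remainder. For $d\le3$ we have $H^{3/4}\subset L^4$, so by (S9) the remainder has $L^4$ norm at most $Cq_0^{-1/4}Z$. Therefore

$$\frac{|B|}{\ell^d}\le Cq_0^{-1/4}\langle\Upsilon^{1/2}Z^{5/4}\rangle+C\sum_{|\mathbf q|\le q_0}\langle Z\,|\hat\sigma(\mathbf q)|\rangle.\tag{S13}$$

The variable $\Upsilon^{1/2}Z^{5/4}$ has a $4/3$ moment bounded uniformly in $\ell$, because $\langle\Upsilon\rangle$ and $\langle Z^5\rangle$ are bounded. By (S12), $Z|\hat\sigma(\mathbf q)|$ is then uniformly integrable. It suffices to show that $\hat\sigma(\mathbf q)\to0$ in probability for each fixed $\mathbf q$.

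Up to a factor of modulus at most one,

$$\hat\sigma(\mathbf q)=\ell^{-d}\sum_jw_j\,\mathbf v_j\cdot\mathbf b(\mathbf r_j/\ell),\qquad\mathbf b(\mathbf s)=e^{i\mathbf q\cdot\mathbf s}\nabla\chi(\mathbf s).$$

Replacing $w_j$ by one makes an error of mean square at most $C\ell^{-d}\langle\Upsilon\rangle\to0$.

The cell currents $\mathbf J_z=\sum_{\mathbf r_j\in z+[0,1)^d}\mathbf v_j$ are stationary and integrable. By the mean ergodic theorem, their averages over large boxes converge in $L^1$ to a possibly random vector $\bar{\mathbf J}$. Approximating $\mathbf b$ by step functions gives

$$\ell^{-d}\sum_j\mathbf v_j\cdot\mathbf b(\mathbf r_j/\ell)\longrightarrow\bar{\mathbf J}\cdot\int_{\mathbb R^d}\mathbf b .$$

The last integral vanishes, because $e^{i\mathbf q\cdot\mathbf s}$ is periodic and $\sum_z\nabla\chi(\mathbf s+z)=0$. Letting $\ell\to\infty$ and then $q_0\to\infty$ in (S13) proves $B=o(\ell^d)$.

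### The upper bound

Let $\ell\to\infty$ along the same sequence as $L$, so that $\omega\le\Omega_\ell/\ell^d+o(1)$. Equations (S10) and (S11) give

$$(1-\delta)\,nf_\infty\le\liminf_{\ell}\frac{\Omega_\ell-\Omega_\ell(h)}{h^2\ell^d}+\frac{C_0\delta}{h^2}.$$

Sending $\delta\to0$ and then $h\to0$ proves $f_\infty\le f_s^{\rm th}$.

### Equality in a single phase

Choose $h_i\to0$ and $L_i\to\infty$ such that the ratio in Eq. (6) tends to $f_s^{\rm th}$. Let $P_i$ be the minimizer in (S3) for $\Omega_{L_i}(h_i)$, with particle number $N_i$. It is invariant under lattice translations. From

$$\mathcal E(P_i)-h_i^2D(P_i)=\Omega_{L_i}(h_i)\le\Omega_{L_i}\le\mathcal E(P_i)$$

we obtain

$$\liminf_i\frac{D(P_i)}{L_i^d}\ge nf_s^{\rm th},\qquad\mathcal E(P_i)\le\Omega_{L_i}+h_i^2N_i .$$

By (S1), $N_z$ has a bounded second moment under $P_i$. In particular $N_i=O(L_i^d)$, and the excess energy is $o(L_i^d)$. In a single phase, $P_i$ therefore converges locally to the law of $X$.

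Let $F$ be a window function with bounded gradient. The flow energy of $\Theta_F$ in a cell is at most a constant times the particle number, so it is uniformly integrable under $P_i$. Using $\Theta_F$ as a trial phase in $D(P_i)$ gives

$$nf_s^{\rm th}\le\|\mathbf e+\nabla\Theta_F\|^2.\tag{S14}$$

Every $k$-body phase has the form $\Theta_F$ with $F$ of polynomial growth, as one sees by inserting a smooth lattice partition of unity in Eq. (4). Multiply $F$ by $\eta\big(\sum_j\gamma(\mathbf r_j)/R\big)$. Here $\gamma\ge0$ is smooth, compactly supported and equal to one on the window, and $\eta$ is smooth, equal to one on $[0,1]$ and zero beyond $2$. The product has bounded gradient. As $R\to\infty$, the gradient of the associated phase converges to $\nabla\Theta_F$ in norm, by Lemma 1 and dominated convergence.

So (S14) holds for all $k$-body phases, and $f_s^{\rm th}\le f_k$ for every $k$. This completes the proof of Theorem 1. ∎

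## S4. The one-dimensional bound

### Derivation of Eq. (8)

Let $\chi$ be either the indicator of $[0,1)$ or the smooth function of Sec. S3 with $\delta=1/4$. Define

$$M=\sum_j\chi(x_j/\ell),\qquad\zeta=\sum_j\int_{-\infty}^{x_j/\ell}\chi(s)\,ds\pmod1 .$$

Particles outside the window contribute integers to $\zeta$, so only those inside matter. Take a smooth periodic function $q$ with $\int_0^1q=1$, and put $F=\Gamma(\zeta)$ with $\Gamma'=q-1$. Since $\sum_z\chi((x-z)/\ell)=\ell$,

$$1+\partial_j\Theta_F=\sum_z\frac1\ell\,\chi\Big(\frac{x_j-z}\ell\Big)\,q\big(\zeta(X-z)\big).$$

The right side is a convex combination. Jensen's inequality and stationarity give, on the ring as well as in infinite volume,

$$\frac1n\|1+\partial\Theta_F\|^2\le\frac{\langle M\,q(\zeta)^2\rangle}{\langle M\rangle}.\tag{S15}$$

On the ring, $n$ here denotes $N/L$, and the right side equals $\int\mathcal Pq^2$. Minimizing over $q$, with optimum $q\propto1/\mathcal P$, and using Eq. (3) proves Eq. (8).

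### Proof of Theorem 2

Take $\chi$ smooth, and work first on the ring. Applying the gap to the state $\mathcal F\Psi_L$ gives, for every symmetric Lipschitz function $\mathcal F$,

$${\rm Var}\,\mathcal F\le\Delta^{-1}\langle|\nabla\mathcal F|^2\rangle.\tag{S16}$$

Direct differentiation gives $|\nabla\zeta|\le\sqrt M/\ell$ and $|\nabla\sqrt M|\le C/\ell$. With $\mathcal F=e^{2\pi i\zeta}$ we find

$$1-|\langle e^{2\pi i\zeta}\rangle|^2\le\frac{4\pi^2n}{\Delta\ell}.$$

For large $\ell$ there is therefore a point $\zeta_0$ on the circle such that the set

$$\mathcal A=\{|\zeta-\zeta_0|\le1/8,\ M\le4n\ell\}$$

has probability at least $1/2$. Let $r_0=\sqrt{\ell/n}/24$. At distances below $r_0$ from $\mathcal A$ in configuration space, the gradient bounds give $\sqrt M\le3\sqrt{n\ell}$ and hence $|\zeta-\zeta_0|<1/4$.

We now use the Gromov–Milman argument [22]. Let $\alpha(r)$ be the probability of lying farther than $r$ from $\mathcal A$. Apply (S16) to the function of this distance that rises linearly from 0 to 1 between $r$ and $r+\epsilon$. This gives

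$$\frac{\alpha(r+\epsilon)}2\le\frac{\alpha(r)-\alpha(r+\epsilon)}{\Delta\epsilon^2}.$$

With $\epsilon^2=2/\Delta$, each step halves $\alpha$. Thus

$${\rm Prob}\big(|\zeta-\zeta_0|\ge1/4\big)\le Ce^{-c\sqrt\ell}.$$

Choose $q$ of fixed shape, supported where $|\zeta-\zeta_0|\ge1/4$. Lemma 1 gives $\langle M^2\rangle\le C\ell^2$. By Cauchy–Schwarz, the right side of (S15) is at most $Ce^{-c\sqrt\ell}$, with a new $c$. This bound passes to infinite volume along a subsequence on which $\zeta_0$ converges.

Finally, $F$ is a window function with $C_F\le C$ and $|\Lambda|\le3\ell$. Lemma 2 gives

$$f_k\le Ce^{-c\sqrt\ell}+C\,2^{-k}e^{C\ell}.$$

Taking $\ell=\lfloor c'k\rfloor$ with $c'$ small proves the theorem. ∎

### The Tonks–Girardeau gas

For $g=\infty$ the spectrum is that of free fermions [23], with periodic or antiperiodic boundary conditions according to the parity of $N$. The first band gap of the Mathieu potential $V_x\cos^2\pi x$ is open for every $V_x\ne0$.

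The lowest band is analytic and periodic in the quasimomentum. Its total energy for the two boundary conditions therefore differs by $o(1)$ as $L\to\infty$. For $\mu$ strictly inside the gap and $L$ large, the ground state is thus the filled band, $N=L$. Every excitation at fixed $N$ costs at least the band gap, so Theorem 2 applies.
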